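\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\Curv}{\mathrm{Curv}}
\newcommand{\Width}{\mathrm{Width}}
\newcommand{\safe}{\mathrm{safe}}
\newcommand{\topic}[1]{\medskip\noindent\textit{\textbf{#1}}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{A Short Proof of the Broad Validity\\ of the First-Order Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Azevedo and Wolff (2025) proved that the first-order approach to moral hazard with limited liability is valid once the agent's reservation utility is high enough. We give a short, self-contained proof of their theorem. We exhibit a wedge of Lagrange multipliers on which the agent's objective is always concave, and we find the optimal contract inside the wedge by the intermediate value theorem.

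The argument never differentiates the contract twice. As a result, their bound on the agent's prudence can be deleted from the hypotheses.
\end{abstract}

\section{Introduction}

A principal wants an agent to take an action $a_0$ that she cannot observe. She sees only an output $y$, drawn from a density $f(y\mid a)$, and commits to a wage $w(y)\geq0$. She looks for the cheapest wage schedule under which the agent accepts the job and prefers $a_0$ to every other action.

The first-order approach keeps, out of this continuum of incentive constraints, only the requirement that the agent's payoff be stationary at $a_0$. \citet{mirrlees} showed that this can give the wrong answer. The classical justifications, due to \citet{rogerson} and \citet{jewitt}, require either a distribution function that is convex in the action or a contract that is concave in utility terms. The first requirement excludes Gaussian output. The second fails when limited liability puts a kink in the contract.

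\citet{aw} showed that a high reservation utility gets around both difficulties, provided that $f_{aa}\geq0$ on enough outcomes with low score. Their proof first describes the solutions of the relaxed problem and shows that all participation multipliers diverge. It then locates the kink, uses concavity of the contract beyond the kink to compare it with a trial contract, and passes to a limit. This takes five lemmas, two remarks on the utility function, and a five-step auxiliary proposition.

We prove their theorem with two short lemmas and one estimate, and with one hypothesis fewer. The idea is to decide in advance where the multipliers should lie. Candidate contracts are indexed by a participation multiplier $\lambda$ and an incentive multiplier $\mu$. For a suitable $q_0<0$ and a large $\lambda_0$, consider the \textbf{wedge}
\begin{equation}
    \lambda\geq\lambda_0,\qquad 0\leq\mu\leq\lambda/|q_0|.
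    \label{eq:wedge}
\end{equation}
The agent's objective is concave at \emph{every} point of the wedge, whether or not the contract is optimal or incentive compatible. This follows from an exact formula for the slope of the contract. Incentives are too weak on the lower edge of the wedge and too strong on the upper edge, so in between they are exactly right. Finally, the contracts found in this way become arbitrarily expensive as $\lambda$ grows, which forces them to reach every high feasible utility level.

Section~\ref{sec:example} illustrates the idea. Sections~\ref{sec:model} and~\ref{sec:result} set out the model and the theorem, and Section~\ref{sec:proof} contains the proof. Section~\ref{sec:discussion} separates what is new from what is borrowed. The appendix reads off the remaining properties of the relaxed solution.

\section{Clarifying Example}
\label{sec:example}

Let output be Gaussian with mean $a$ and variance $\sigma^2$. Let the agent have log utility, initial wealth $w_0>0$, and a quadratic cost of effort. The score of output $y$ is $t=(y-a_0)/\sigma^2$, and a candidate contract leaves the agent with wealth $\max\{w_0,\lambda+\mu t\}$.

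Outputs at least $\sigma$ below the lowest action have $f_{aa}\geq0$ at every action. Paying little at these outputs can only make the agent's objective more concave. Let $q_1<0$ be the score at which this region ends, and take $q_0<q_1$. In the wedge \eqref{eq:wedge}, with $\lambda_0$ large, the slope of utility at a score $t\geq q_1$ is
\[
    \frac{\mu}{\lambda+\mu t}\leq\frac1{q_1-q_0}.
\]
If $q_0$ is far to the left, the contract is too flat on these scores to offset the convexity of the cost of effort.

It remains to meet the local incentive constraint within the wedge. At $\mu=0$ the wage is constant and gives no incentives. At $\mu=\lambda/|q_0|$ the agent loses $\log(\lambda/w_0)$ in utility, relative to a zero score, whenever the score falls below $q_0$. For large $\lambda$ this is more incentive than the principal needs. Some intermediate $\mu$ therefore works.

\section{Model}
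\label{sec:model}

\subsection{Model}

We use the model and notation of \citet{aw}. Actions lie in a compact interval $\mathcal A\subseteq\mathbb R_+$, and the \textbf{intended action} $a_0$ is a fixed interior point. Output has a strictly positive density $f(y\mid a)$ on a set $\mathcal Y$ with respect to a measure $\nu$, which may be discrete. We write $\E$ for expectation under $a_0$. The \textbf{score} is $s(y):=f_a(y\mid a_0)/f(y\mid a_0)$.

The agent's initial wealth is $w_0$, his utility of wealth is $u:[w_0,\infty)\to\mathbb R$, and his cost of effort is $c$. A \textbf{contract} is a measurable $w:\mathcal Y\to\mathbb R_+$. It costs the principal $C(w):=\E[w]$ and gives the agent
\[
    U(w,a):=\int u\bigl(w_0+w(y)\bigr)f(y\mid a)\,d\nu(y)-c(a).
\]
For a reservation utility $\bar U$, the \textbf{cost-minimization problem} is to minimize $C$ over a class $\mathcal W$ of feasible contracts, subject to
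\begin{align}
    U(w,a_0)&\geq\bar U,\tag{IR}\label{IR}\\
    U(w,a_0)&\geq U(w,a)\quad\text{for all }a\in\mathcal A.\tag{GIC}\label{GIC}
\end{align}
In the \textbf{relaxed problem}, \eqref{GIC} is weakened to
\begin{equation}
    U_a(w,a_0)=0.\tag{LIC}\label{LIC}
\end{equation}
The \textbf{first-order approach is valid} if all solutions of the relaxed problem solve the cost-minimization problem. The supremum of $U(w,a_0)$ over the contracts in $\mathcal W$ that satisfy \eqref{LIC} is denoted by $U_R$.

\subsection{Assumptions and notation}

\textbf{Maintained assumptions.}
The functions $u$, $c$, and $a\mapsto f(y\mid a)$ (for almost every $y$) are twice continuously differentiable.\footnote{\citet{aw} also assume that $u$ has a continuous third derivative. Otherwise the maintained assumptions are theirs.} We have $u'>0$, $u''<0$, and $u'(W)\to0$ as $W\to\infty$. The cost $c$ is strictly convex and $c'(a_0)>0$.

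Put $L(z):=w_0$ for $z\leq1/u'(w_0)$. For larger $z$, define $L(z)$ by $1/u'(L(z))=z$. The \textbf{canonical contracts} are
\[
    w_{\lambda,\mu}(y):=L\bigl(\lambda+\mu s(y)\bigr)-w_0,\qquad\lambda,\mu\in\mathbb R.
\]
Each contract in $\mathcal W$ has finite expected wage and utility at all actions, and $U(w,\cdot)$ may be differentiated twice under the integral sign. The class $\mathcal W$ contains the canonical contracts, and $U(w_{\lambda,\mu},a_0)$, $U_a(w_{\lambda,\mu},a_0)$, and $C(w_{\lambda,\mu})$ are continuous in $(\lambda,\mu)$. Lastly, with $\Delta u:=\lim_{W\to\infty}u(W)-u(w_0)\in(0,\infty]$ and the convention $\infty\cdot0=0$,
\begin{equation}
    \Delta u\,\E[s_+]>c'(a_0).
    \label{eq:implement}
\end{equation}

Constant contracts are canonical, so differentiation under the integral gives
\begin{equation}
    \E[s]=0,\qquad\int f_{aa}\,d\nu=0,\qquad
    U_a(w,a_0)=\E[u(w_0+w)\,s]-c'(a_0).
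    \label{eq:basic}
\end{equation}

\noindent\textbf{Notation.}
Let $A:=-u''/u'$, $\underline c'':=\inf_{\mathcal A}c''$, and $\ell:=u\circ L$. Both $L$ and $\ell$ are nondecreasing. As $z\to\infty$, we have $L(z)\to\infty$ and $\ell(z)-u(w_0)\to\Delta u$. For $q\leq0$, let
\[
    \Capa(q):=\E\bigl[|s|\one_{\{s\leq q\}}\bigr],\qquad
    \Curv(q):=\sup_{a\in\mathcal A}\int_{\{s>q\}}\bigl[s(y)f_{aa}(y\mid a)\bigr]_+\,d\nu(y).
\]
Note that $\Curv$ is nonincreasing. A cutoff $q\leq0$ is \textbf{safe} if, for every action $a$, we have $f_{aa}(y\mid a)\geq0$ almost everywhere on $\{s\leq q\}$. Let $\mathcal Q$ be the set of safe cutoffs, $\bar q:=\sup\mathcal Q$, and $\underline s:=\operatorname{ess\,inf}s$. The \textbf{safe capacity}, \textbf{curvature}, and \textbf{width} are
\begin{gather*}
    \Capa_\safe:=\E\bigl[|s|\one_{\{s<\bar q\}}\bigr],\qquad
    \Curv_\safe:=\inf_{q\in\mathcal Q}\Curv(q),\\
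    \Width_\safe:=\sup\bigl(\{0\}\cup\{q-\underline s:q\in\mathcal Q\}\bigr).
\end{gather*}
The ratio $\Curv_\safe/\Width_\safe$ is read as $\infty$ if the numerator is infinite or the denominator is zero. It is read as $0$ if only the denominator is infinite.

\section{Main Result}
\label{sec:result}

\begin{theorem}[Validity at high reservation utility]
\label{thm:main}
Assume one of the following:
\begin{enumerate}
    \item $A(W)/u'(W)\to\infty$ as $W\to\infty$, $\underline c''>0$, $\Curv_\safe<\infty$, and $\Delta u\,\Capa_\safe>c'(a_0)$;
    \item $u=\log$ and $\Curv_\safe/\Width_\safe<\underline c''$.
\end{enumerate}
Then there is $U^*<U_R$ such that the first-order approach is valid whenever $U^*\leq\bar U<U_R$. The solution of the relaxed problem exists, is unique almost everywhere, and has the properties listed in Proposition~\ref{prop:relaxed}.
\end{theorem}

This is Theorem~1 of \citet{aw} with one hypothesis removed. In case~(i) they also require $A/P\geq1/3$ at all $W>w_0$, where $P:=-u'''/u''$ is absolute prudence.

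\section{Proof of the Main Result}
\label{sec:proof}

We first build a relaxed-optimal contract for each $\lambda$, with an upper bound on $\mu$ built in. We then show that this bound alone makes the agent's objective concave when $\lambda$ is large.

\subsection{Solution to the Relaxed Problem}
\label{sec:relaxed}

This subsection uses only the maintained assumptions. Call $\lambda\geq0$ an \textbf{IR multiplier} at $\bar U$ if, for some $\mu$, the contract $w_{\lambda,\mu}$ solves the relaxed problem and $\lambda[U(w_{\lambda,\mu},a_0)-\bar U]=0$. The characterization in the theorem is the following, which is Proposition~1 of \citet{aw}.

\begin{proposition}[The relaxed solution]
\label{prop:relaxed}
There is $U_L<U_R$ with these properties.
\begin{enumerate}
    \item For each $\bar U<U_R$, a canonical contract solves the relaxed problem, and every solution equals it almost everywhere.
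    \item The solution is the same for all $\bar U\leq U_L$. On $(U_L,U_R)$, \eqref{IR} binds, and raising $\bar U$ makes every new IR multiplier larger than every old one. The least IR multiplier tends to infinity as $\bar U\uparrow U_R$.
    \item The minimum cost $C^*(\bar U)$ is constant up to $U_L$. It is strictly increasing and strictly convex on $(U_L,U_R)$.
\end{enumerate}
\end{proposition}

The appendix reads this off from the next two lemmas. The validity of the first-order approach will need only the lemmas.

Fix any $q_0<0$ with
\begin{equation}
    \Delta u\,\Capa(q_0)>c'(a_0).
    \label{eq:capacity}
\end{equation}
There is such a cutoff by \eqref{eq:implement}, since $\Capa(q)\to\E[s_-]=\E[s_+]$ as $q\uparrow0$.

\begin{lemma}[A root between the edges]
\label{lem:root}
There is $\bar\mu>0$ such that, for each $\lambda\geq0$, some $\mu(\lambda)$ with
\[
    0<\mu(\lambda)<\max\{\bar\mu,\ \lambda/|q_0|\}
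\]
makes $w_{\lambda,\mu(\lambda)}$ satisfy \eqref{LIC}.
\end{lemma}

\begin{proof}
Take $0<G<\Capa(q_0)$ with $\Delta u\,G>c'(a_0)$. Since $\E[s_+]=\E[s_-]>G$, some $p>0$ has $\E[s\one_{\{s\geq p\}}]\geq G$. Take $\bar\mu>0$ with $G[\ell(\bar\mu p)-u(w_0)]>c'(a_0)$.

At $\mu=0$, \eqref{eq:basic} gives $U_a(w_{\lambda,0},a_0)=-c'(a_0)<0$. At $\mu=\max\{\bar\mu,\lambda/|q_0|\}$ we have $\lambda+\mu q_0\leq0$, so the wage is zero on $\{s\leq q_0\}$. The first integrand below is nonnegative, and keeping only the tails $\{s\leq q_0\}$ and $\{s\geq p\}$ gives
\begin{align*}
    U_a(w_{\lambda,\mu},a_0)+c'(a_0)
    &=\E\bigl[\bigl(\ell(\lambda+\mu s)-\ell(\lambda)\bigr)s\bigr]\\
    &\geq G\bigl[\ell(\lambda)-u(w_0)\bigr]+G\bigl[\ell(\lambda+\mu p)-\ell(\lambda)\bigr]\\
    &\geq G\bigl[\ell(\bar\mu p)-u(w_0)\bigr]>c'(a_0).
\end{align*}
The intermediate value theorem gives a root between the two values of $\mu$.
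\end{proof}

Choose one root for each $\lambda$, and write $w^\lambda:=w_{\lambda,\mu(\lambda)}$ and $V(\lambda):=U(w^\lambda,a_0)$.

\begin{lemma}[The roots cover the frontier]
\label{lem:frontier}
The contract $w^\lambda$ is the almost everywhere unique solution of the relaxed problem at $\bar U=V(\lambda)$. The function $V$ is continuous, stays strictly below $U_R$, and tends to $U_R$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
For each real $z$, the point $L(z)$ is the only minimizer of $W-zu(W)$ over $W\geq w_0$, because the derivative $1-zu'(W)$ is negative to its left and positive to its right. Put $z=\lambda+\mu(\lambda)s(y)$ and take expectations. If $w\in\mathcal W$ satisfies \eqref{LIC}, the terms in $\mu(\lambda)$ cancel by \eqref{eq:basic}, leaving
\begin{equation}
    C(w)-C(w^\lambda)\geq\lambda\bigl[U(w,a_0)-V(\lambda)\bigr],
    \quad\text{strictly unless $w=w^\lambda$ a.e.}
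    \label{eq:support}
\end{equation}
This proves the first claim.

Any other $w_{\lambda,\mu'}$ that satisfies \eqref{LIC} equals $w^\lambda$ almost everywhere, since \eqref{eq:support} then holds with the two contracts in either role. Now let $\lambda_n\to\lambda$. The $\mu(\lambda_n)$ are bounded by Lemma~\ref{lem:root}. For any limit point $\mu'$, the contract $w_{\lambda,\mu'}$ satisfies \eqref{LIC} by continuity, so it gives utility $V(\lambda)$. Hence $V(\lambda_n)\to V(\lambda)$.

Finally, $w^\lambda\geq L(\lambda)-w_0$ on $\{s\geq0\}$, an event of positive probability. Thus $C(w^\lambda)\to\infty$. For any fixed $w\in\mathcal W$ satisfying \eqref{LIC}, the left side of \eqref{eq:support} is therefore negative for all large $\lambda$, and then
\[
    U(w,a_0)<V(\lambda)\leq U_R.
\]
So no such $w$ attains $U_R$, and $V(\lambda)\to U_R$.
\end{proof}

\subsection{Concavity on the Wedge}

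\begin{proposition}[Concavity on the wedge]
\label{prop:concave}
Let $q_1$ be a safe cutoff and $q_0<q_1$. Suppose that a real number $r$ satisfies
\begin{equation}
    r>\limsup_{W\to\infty}\frac{u'(W)}{A(W)}
    \qquad\text{and}\qquad
    \frac{r\,\Curv(q_1)}{q_1-q_0}<\underline c''.
    \label{eq:curvature}
\end{equation}
Then, for all large $\lambda_0$, every $(\lambda,\mu)$ in the wedge \eqref{eq:wedge} has $U_{aa}(w_{\lambda,\mu},a)<0$ at all $a\in\mathcal A$.
\end{proposition}

We first derive the theorem and then prove the proposition.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In either case, the definitions provide $q_0$, $q_1$, and $r$ satisfying \eqref{eq:capacity} and \eqref{eq:curvature}.

In case (i), the limit superior is $0$. Since $\Capa(q)\to\Capa_\safe$ as $q\uparrow\bar q$, some $q_0<\bar q$ satisfies \eqref{eq:capacity}. Some safe cutoff exceeds $q_0$, and some safe cutoff has finite $\Curv$. Let $q_1$ be the larger of the two, and take $r>0$ small.

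In case (ii), $u'/A=1$ and $\Delta u=\infty$. Pick $B>\Curv_\safe$ and $0<d<\Width_\safe$ with $B<\underline c''d$. Some safe cutoff has $\Curv(q)<B$, and some safe cutoff has $q-d>\underline s$. Let $q_1$ be the larger of the two, put $q_0:=q_1-d$, and take $r>1$ close to $1$. Here \eqref{eq:capacity} holds because $\underline s<q_0<0$ makes $\Capa(q_0)$ positive.

Now apply Section~\ref{sec:relaxed} with this $q_0$. Take $\lambda_0\geq\bar\mu|q_0|$ large enough for Proposition~\ref{prop:concave}, and set $U^*:=V(\lambda_0)$. By Lemma~\ref{lem:frontier}, $U^*<U_R$, and each $\bar U\in[U^*,U_R)$ equals $V(\lambda)$ for some $\lambda\geq\lambda_0$. The relaxed solution at $\bar U$ is then $w^\lambda$, uniquely up to null sets. By Lemma~\ref{lem:root}, $(\lambda,\mu(\lambda))$ lies in the wedge. So $U(w^\lambda,\cdot)$ is strictly concave and stationary at $a_0$, which gives \eqref{GIC}. Since $a_0$ is interior, \eqref{GIC} implies \eqref{LIC}, and therefore $w^\lambda$ solves the cost-minimization problem.
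\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:concave}]
Since $q_1\leq0$, every $(\lambda,\mu)$ in the wedge and every $t\geq q_1$ satisfy
\begin{equation}
    \lambda+\mu t\ \geq\ \frac{\lambda}{|q_0|}\,(q_1-q_0)\ \geq\ \mu\,(q_1-q_0).
    \label{eq:index}
\end{equation}
By the first inequality, if $\lambda_0$ is large then the wealth $W(t):=L(\lambda+\mu t)$ is uniformly large on $t\geq q_1$. In particular, $W(t)>w_0$ and $u'/A\leq r$ at $W(t)$. Differentiating $-\log u'(W(t))=\log(\lambda+\mu t)$ gives $A\,W'=\mu/(\lambda+\mu t)$. Hence $\phi(t):=u(W(t))$ satisfies
\begin{equation}
    0\leq\phi'(t)=\frac{u'(W(t))}{A(W(t))}\cdot\frac{\mu}{\lambda+\mu t}\leq\frac{r}{q_1-q_0}
    \qquad\text{for }t\geq q_1,
    \label{eq:slope}
\end{equation}
where the last step uses \eqref{eq:index}. With the same definition of $\phi$ on all of $\mathbb R$, \eqref{eq:basic} gives
\[
    U_{aa}(w_{\lambda,\mu},a)=\int\bigl[\phi(s(y))-\phi(0)\bigr]f_{aa}(y\mid a)\,d\nu(y)-c''(a).
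\]
On $\{s\leq q_1\}$ the integrand is at most zero, because $\phi$ is nondecreasing and $q_1$ is safe. On $\{s>q_1\}$ it is at most $r\,[sf_{aa}]_+/(q_1-q_0)$, by \eqref{eq:slope} and the mean value theorem. Thus $U_{aa}\leq r\,\Curv(q_1)/(q_1-q_0)-\underline c''<0$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

\subsection{Role of the Assumptions}

\topic{Prudence.}
The bound $A/P\geq1/3$ makes $\ell$ concave where limited liability is slack. We do not need this, because \eqref{eq:slope} bounds the slope at each score separately. The bound does not follow from the other conditions on utility. For instance, let $u'(W)=\exp\bigl(-2W+\tfrac1{10}\cos10W\bigr)$. Then $A=2+\sin10W\geq1$, so $A/u'\to\infty$. But $P=A-A'/A$, so $A/P=2/7$ whenever $10W$ is an odd multiple of $\pi$.

\topic{Other utility functions.}
Cases (i) and (ii) were used only to produce \eqref{eq:capacity} and \eqref{eq:curvature}. The conclusion therefore holds for any utility function for which these two conditions can be met. This excludes constant relative risk aversion below one, where $u'/A$ is unbounded. \citet{aw} treat that case by a separate extension with further distributional assumptions, which we do not revisit.

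\subsection{Literature Review}

\topic{The Original Proof.}
The theorem is due to \citet{aw}, and so are several ingredients above. These are the safe region with its two cutoffs, the indexing of contracts by $\lambda$, the centering of integrals at $\ell(\lambda)$, the left-tail bound on incentives, and the split of the curvature integral. They also record the identity $z\ell'(z)=u'/A$, which they use to evaluate a limit, and the lower bound on pay at positive scores.

Three changes shorten the argument.
\begin{enumerate}
    \item We apply the identity at every score, in \eqref{eq:slope}. This removes the concavity of $\ell$, the comparison with a trial multiplier, and the passage to the limit in the curvature bound.
    \item We find the incentive multiplier inside the wedge, with one two-tailed inequality. This replaces their separate lemmas on the multiplier and on the position of the kink. We never show that incentives are monotone in $\mu$, or that $\mu(\lambda)$ is unique or continuous.
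    \item We obtain both facts about the end of the frontier, that $U_R$ is approached and that it is not attained, from $C(w^\lambda)\to\infty$. Because we verify a constructed contract, validity does not rely on the ordering or divergence of the IR multipliers.
\end{enumerate}

\topic{The Relaxed Problem.}
The form of the canonical contract goes back to \citet{mirrlees} and \citet{holmstrom}, and \eqref{eq:support} is the usual Lagrangian sufficiency argument. \citet{jks} prove existence and uniqueness with bounds on payments, under different assumptions, and also obtain their multipliers from the intermediate value theorem. \citet{ms} explain why existence depends on the behavior of utility at low wealth.

\topic{The First-Order Approach and High Reservation Utility.}
The concavity condition on $\ell$ originates with \citet{jewitt}. \citet{conlon} and \citet{kirkegaard} extend the classical justifications to several signals and to other stochastic orders. Those results pair a shape property of the contract with a matching property of the distribution. Proposition~\ref{prop:concave} uses only monotonicity and a bound on the slope. \citet{cs} study the cost of implementing an action at high reservation utility, taking the first-order approach as given.

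\section{Conclusion}

The theorem of Azevedo and Wolff rests on two facts. The agent's objective is concave throughout a wedge of multipliers, and that wedge contains the relaxed optimum at every high feasible reservation utility. The first follows from differentiating the wage equation once, and the second from the intermediate value theorem. Neither requires a restriction on prudence.

\appendix

\section{Proof of Proposition~\ref{prop:relaxed}}

Set $U_L:=V(0)$, which is below $U_R$ by Lemma~\ref{lem:frontier}.

\emph{Part (i).} By \eqref{eq:support} at $\lambda=0$, the corresponding contract is the almost everywhere unique cheapest one that satisfies \eqref{LIC}. It therefore solves the relaxed problem for all $\bar U\leq U_L$. Each $\bar U\in(U_L,U_R)$ is a value of $V$, so Lemma~\ref{lem:frontier} gives the solution and shows that \eqref{IR} binds.

\emph{Part (ii).} Only the claims about multipliers remain. We saw that a contract $w_{\lambda,\mu}$ satisfying \eqref{LIC} equals $w^\lambda$ almost everywhere. So the IR multipliers at $\bar U\in(U_L,U_R)$ form the nonempty closed set $V^{-1}(\bar U)$. Adding \eqref{eq:support} for the pairs $(\lambda,w^{\lambda'})$ and $(\lambda',w^\lambda)$ gives $(\lambda'-\lambda)[V(\lambda')-V(\lambda)]\geq0$. Thus $V$ is nondecreasing, which orders the multipliers. For any $M\geq0$ we have $V(M)<U_R$, and all multipliers exceed $M$ once $\bar U>V(M)$.

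\emph{Part (iii).} The cost is constant up to $U_L$ because the contract is. For distinct $\bar U,\bar U'\in(U_L,U_R)$ and $V(\lambda)=\bar U$, inequality \eqref{eq:support} gives
\[
    C^*(\bar U')>C^*(\bar U)+\lambda(\bar U'-\bar U).
\]
So at each point $C^*$ has a supporting line of nonnegative slope that touches it nowhere else in the interval. Such a function is strictly increasing and strictly convex. \qed

\end{document}
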